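\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[bookmarks=true]{hyperref}
\title{Cubic points on $X_0^+(N)$ over $\mathbb{Q}$: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bars--Dalal classification of the curves
$X_0^+(N)$ with infinitely many cubic points over $\Q$, and we show that the
levels $84$, $85$, $135$, $147$ and $162$ must be added to it.
\end{abstract}

\section{Introduction}

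Let $C$ be a smooth projective curve over $\Q$ of genus $g_C\geq 2$. Faltings
proved that $C(L)$ is finite for each number field $L$, but the union
$\Gamma_3'(C,\Q)=\bigcup_{[L:\Q]=3}C(L)$ may be infinite. This happens when $C$
has a degree $3$ map over $\Q$ to $\PP^1$ or to an elliptic curve of positive
rank, because only finitely many fibres can contain a rational point.

Abramovich and Harris \cite{AH91} proved a converse after extension of the base
field (see also \cite{DF93}). Converses over the base field are due to Jeon
\cite{Jeo21}, for curves that are not hyperelliptic, bielliptic or trigonal, and
to Kadets and Vogt \cite{KV}, for curves with finitely many quadratic points.

Jeon \cite{Jeo21} settled the question for $X_0(N)$, and Bars and Dalal
\cite{BD22} treated $X_0^+(N)=X_0(N)/w_N$. Their proof passes the levels
$N\leq 623$ through four sieves, one of which needs about fifty point counts over
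finite fields. It then examines $27$ surviving pairs $(N,E)$, and it handles the
hyperelliptic, trigonal and bielliptic levels separately. Later, Derickx and
Orli\'c \cite{DO} expressed the degrees of the maps $X_0(N)\to E$ as the values
of a quadratic form, computed for each pair $(N,E)$; this method is used in
\cite{BD25} and \cite{DJKO}. Jeon and Kwon \cite{JK} showed that all these
degrees are multiples of the strong Weil degree when the Manin constant is $1$.

The proof given here rests on two observations. First, the degree of a
$w_N$-invariant map $X_0(N)\to E$ is the strong Weil degree times a sum of
integers that $w_N$ matches in equal pairs (Lemma \ref{degree}). So a degree $3$
map from $X_0^+(N)$ to a curve $E$ of positive rank forces $N/\mathrm{cond}(E)$
to be a square, and this square is quickly seen to be $1$. Second, a dimension
count gives the converse above for every curve of genus at least $5$ with a
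rational point (Lemma \ref{criterion}). We need no level-by-level sieve, no
machine count of points on modular curves, no degree forms and no list of
bielliptic curves. The part of \cite{JK} that we use is reproved in a few lines.

The result is the following.

\begin{thm}\label{main}
Let $g_{X_0^+(N)}\geq 2$. The set $\Gamma_3'(X_0^+(N),\Q)$ is infinite exactly
when $g_{X_0^+(N)}=2$ or $N$ appears in this table:
\begin{center}
\small
\begin{tabular}{|c|l|}
\hline $g_{X_0^+(N)}$&$N$\\
\hline $3$&$58,76,\mathbf{85},86,96,97,99,100,109,113,127,128,139,149,151,169,179,239$\\
\hline $4$&$\mathbf{84},88,92,93,115,116,129,\mathbf{135},137,\mathbf{147},155,159,215$\\
\hline $5$&$122,146,181,185,227$\\
\hline $6$&$124,163,164,269$\\
\hline $7$&$\mathbf{162},196,243$\\
\hline $10$&$236$\\
\hline
\end{tabular}
\end{center}
\end{thm}

The five levels in bold are missing from \cite[Theorem 1]{BD22}, so that theorem
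is false as stated in the arXiv text. At every other level the two statements
agree. For $N=84,135,147,162$ there is a degree $3$ map to $\PP^1$ over $\Q$, as
Orli\'c \cite[Theorem 1.1]{Orl} has already recorded. For $N=85$ the cubic points
come from an abelian surface of positive rank; we have not seen this noted
before.

Like \cite{BD22}, we take as input the known lists of curves $X_0^+(N)$ that have
small genus or are trigonal, Cremona's tables, and equations of some curves of
genus at most $4$. These data are quoted and have not been recomputed. All other
steps can be checked by hand.

\section{General considerations}

Curves and maps are defined over $\Q$ unless we say otherwise. Let $C$ be a curve
of genus $g\geq2$ with a rational point; on $X_0^+(N)$ the cusp $\infty$ is one.
Let $J$ be its Jacobian and $W_d\subset\mathrm{Pic}^d(C)$ the locus of effective
classes. We identify regular differentials on $C$ and on $J$. We call $C$
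\emph{$\Q$-trigonal} if it has a degree $3$ map to $\PP^1$.

By a \emph{cubic point} we mean a closed point of degree $3$, viewed as a divisor
$D=P_1+P_2+P_3$. A non-constant function in $L(D)$ defined over $\Q$ has polar
divisor exactly $D$. Hence
\begin{equation}\label{pencil}
\text{if a cubic point $D$ has $h^0(D)\geq 2$, then $C$ is $\Q$-trigonal.}
\end{equation}

In the next lemma, the idea of studying sums of two and three divisors comes from
\cite{AH91} and is developed in \cite{KV}. The bound on $\dim B$ in (ii) is a
case of a result of \cite{DF93}.

\begin{lema}\label{criterion}
Suppose that $\Gamma_3'(C,\Q)$ is infinite and $C$ is not $\Q$-trigonal.
\begin{enumerate}
\item $W_3$ contains a coset $A$ of an abelian subvariety $B\neq0$ of $J$ such
that the classes of cubic points are dense in $A$. In particular $B(\Q)$ is
infinite.
\item If $g=4$, then $B$ is an elliptic curve, and a differential that vanishes
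on a cubic point with class in $A$ restricts to zero on $B$.
\item If $g\geq5$, then $B$ is an elliptic curve and there is a degree $3$ map
$C\to B$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) By \eqref{pencil} every cubic point has $h^0=1$, so distinct cubic points
have distinct classes. Let $A$ be a component of positive dimension of the
Zariski closure of these classes. A subvariety of an abelian variety that is
irreducible and has dense rational points is a coset of an abelian subvariety
\cite{Fal94}.

For $a$ in the dense open subset of $A$ where $h^0(a)=1$, let $D_a$ denote the
effective divisor of class $a$.

(ii) By Riemann--Roch, $D_a$ lies in a unique canonical divisor
$\mathrm{div}(\omega_a)$. The differential $\omega_a$ annihilates the tangent
space of $W_3$ at $a$. It therefore belongs to the space $B^\perp$ of
differentials that restrict to zero on $B$. The map
$a\mapsto[\omega_a]\in\PP(B^\perp)$ has finite fibres, so $\dim B\leq 3-\dim B$.

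(iii) Let $D=P_1+P_2+P_3$ be a cubic point with class in $A$. We claim that no
effective divisor $D'\neq D$ over $\overline{\Q}$ with class in $A$ meets $D$.

Suppose that $D'$ does. It contains one or two of the $P_i$, and some Galois
automorphism permutes the $P_i$ cyclically. So for each $i$ there is a sum $G_i$
of two conjugates of $D'$, possibly equal, that misses $P_i$ and contains the
other two points of $D$.

Let $A_k\subset\mathrm{Pic}^{3k}(C)$ be the coset of $B$ formed by the sums of
$k$ elements of $A$, and let $r_k$ be the minimum of $h^0$ on $A_k$. Take a
general $L\in A_k$, with $k=2$ or $3$. Then $h^0(L)=r_k$ and
$h^0(L-D)\geq r_{k-1}$, so $r_k-r_{k-1}$ is at least the rank of
$$H^0(C,L)\longrightarrow H^0(D,L|_D).$$
A general $D_a$ is disjoint from $D$, since the closed conditions
$h^0(a-P_i)>0$ fail at every other cubic point. So for a fixed effective divisor
$G$ with class in $A_{k-1}$, the member $G+D_{L-G}$ of $|L|$ meets $D$ in the
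same points as $G$.

For $k=2$, take $G=D'$ and then $G$ disjoint from $D$: the rank is at least $2$.
For $k=3$, take $G=G_1,G_2,G_3$: the rank is $3$. Thus $r_3\geq1+2+3=6$. By
Clifford's theorem a class of degree $9$ with $h^0\geq6$ is non-special. Hence
$10-g\geq6$, a contradiction, and the claim is proved.

Now consider the closed set $I=\{(P,a)\in C\times A: a-P\in W_2\}$. By the claim,
the fibre of $I\to C$ over a point of $D$ is the single point $[D]$. This holds
for infinitely many $D$. So exactly one component of $I$ dominates $C$, and it is
the graph of a map $\phi:C\to A$ defined over $\Q$. For each such $D$ we have
$\phi^{-1}([D])=\{P_1,P_2,P_3\}$. These classes are dense in $A$, so
$A\cong B$ is a curve and $\deg\phi=3$.
\end{proof}

Part (iii) leaves out the curves of genus at most $4$ and the trigonal curves.
For $X_0^+(N)$ these are known by \cite{Ha95}, \cite{FH99} and \cite{HS99b}; for
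the genera see also \cite[Proposition 4.5]{AAB}.

\begin{thm}\label{known}
\begin{enumerate}
\item The levels with $g_{X_0^+(N)}=2$ are 42, 46, 52, 57, 62, 67, 68, 69, 72,
73, 74, 77, 80, 87, 91, 98, 103, 107, 111, 121, 125, 143, 167, 191.
\item In genus $3$, the hyperelliptic levels are 60, 66, 85, 104. The others are
58, 76, 86, 96, 97, 99, 100, 109, 113, 127, 128, 139, 149, 151, 169, 179, 239.
\item In genus $4$, the hyperelliptic levels are 92, 94. The others are the $22$
levels of Appendix \ref{quadrics}.
\item In genus at least $5$, the levels with a degree $3$ map to $\PP^1$ over
$\overline{\Q}$ are 122, 146, 162, 164, 181, 227.
\end{enumerate}
\end{thm}

We turn to maps to elliptic curves. Let $X_0(N)\to E$ be non-constant. Then the
conductor $M$ of $E$ divides $N$; put $n=N/M$. Let $\pi:X_0(M)\to E_0$ be the
strong Weil parametrization of the isogeny class of $E$, with $\pi(\infty)=O$.
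Let $m$ be its degree and $f$ its newform. For $d\mid n$, let
$\iota_d:X_0(N)\to X_0(M)$ be induced by $\tau\mapsto d\tau$, and put
$\pi_d=\pi\circ\iota_d$.

In the next two lemmas we assume that the Manin constant is $1$, that is,
$\pi^*\omega=f(q)\,dq/q$ for a N\'eron differential $\omega$ of $E_0$. This holds
for $M\leq 130000$ \cite[Theorem 2.6]{ARS06}, far beyond what we need.

The first lemma is a case of \cite[Theorem 1.2]{JK}, and was obtained in
\cite{DO} for positive rank and $N<408$. The proof in \cite{JK} uses estimates at
two cusps and a descent in the level. We use only a leading coefficient, whose
integrality comes from Edixhoven's argument \cite[Proposition 2]{Edi91}.

\begin{lema}\label{basis}
Every map $\xi:X_0(N)\to E_0$ with $\xi(\infty)=O$ is uniquely of the form
$\sum_{d\mid n}c_d\pi_d$ with $c_d\in\Z$.
\end{lema}

\begin{proof}
The differentials $\pi_d^*\omega=d\cdot f(q^d)\,dq/q$ are linearly independent.
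By the Eichler--Shimura relation and Atkin--Lehner theory,
$\xi^*\omega=\sum c_d\,\pi_d^*\omega$ with $c_d\in\Q$. After subtracting
$\sum\lfloor c_d\rfloor\pi_d$ from $\xi$ we have $0\leq c_d<1$, and we must show
that all $c_d$ vanish.

Let $t$ be a formal parameter along the zero section of the N\'eron model of
$E_0$, with $\omega=(1+O(t))\,dt$. If $d$ is the least index with $c_d\neq0$,
integration gives $\xi^*t=c_dq^d+O(q^{d+1})$. The section $\infty$ lies in the
smooth locus of $X_0(N)$ over $\Z$, and the completion along it is
$\mathrm{Spf}\,\Z[[q]]$. By the N\'eron mapping property $\xi$ extends to that
locus, so $\xi^*t\in\Z[[q]]$. This contradicts $0<c_d<1$.
\end{proof}

The first assertion of the next lemma follows from \cite[Theorem 1.1]{JK}, and we
derive it from Lemma \ref{basis} in essentially the same way. The second
assertion is what replaces the sieve.

\begin{lema}\label{degree}
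Suppose there is a map $X_0^+(N)\to E$ of degree $\delta\geq1$. Then
$m\mid2\delta$. If $N/M$ is not a square, then $m\mid\delta$.
\end{lema}

\begin{proof}
Let $\varphi:X_0(N)\to E$ be the induced map of degree $2\delta$, translated so
that $\varphi(\infty)=O$. Let $\lambda$ generate $\mathrm{Hom}_\Q(E,E_0)\cong\Z$.
By Lemma \ref{basis}, $\lambda\circ\varphi=\sum c_d\pi_d$ with $c_d\in\Z$.

The map $\pi^*:E_0\to J_0(M)$ is injective because $E_0$ is the strong Weil
curve. By multiplicity one, its image is the only abelian subvariety of $J_0(M)$
that is $\Q$-isogenous to $E$. Hence $\iota_{d*}\varphi^*=v_d\,\pi^*\lambda$ for
some $v_d\in\Z$. Since $\pi_*\pi^*=m$, we get
$$2\delta\,\lambda=\lambda\varphi_*\varphi^*
=\sum_{d\mid n}c_d\,\pi_*\iota_{d*}\varphi^*
=m\Big(\sum_{d\mid n}c_dv_d\Big)\lambda .$$
So $2\delta=m\sum c_dv_d$.

Let $\varepsilon=\pm1$ be the eigenvalue of $w_M$ on $f$. We have
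$\iota_d\circ w_N=w_M\circ\iota_{n/d}$ and $\varphi\circ w_N=\varphi$. Applying
$w_N$ to $(\lambda\circ\varphi)^*\omega$ gives $c_d=\varepsilon c_{n/d}$.
Likewise
$\iota_{d*}\varphi^*=\iota_{d*}w_{N*}\varphi^*=w_{M*}\iota_{n/d*}\varphi^*$ gives
$v_d=\varepsilon v_{n/d}$. So the terms of index $d$ and $n/d$ in $\sum c_dv_d$
are equal, and the sum is even when $n$ is not a square.
\end{proof}

As in \cite{BD22}, call $(N,E)$ \emph{admissible} if $E$ has positive rank and
there is a degree $3$ map $X_0^+(N)\to E$. We bound $N$ by Ogg's method, as is
done there. Put $\psi(N)=N\prod_{p\mid N}(1+1/p)$.

\begin{lema}\label{ogg}
If $(N,E)$ is admissible, then for every prime $p\nmid N$
\begin{equation}\label{oggineq}
(p-1)\psi(N)<72\,|E(\F_{p^2})|\leq72(p+1)^2 .
\end{equation}
In particular $N\leq\psi(N)<768$.
\end{lema}

\begin{proof}
The supersingular points and the cusp $\infty$ give
$|X_0(N)(\F_{p^2})|>(p-1)\psi(N)/12$; see \cite{Ogg74} and
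\cite[Lemma 3.1]{HS99a}. Reducing the degree $6$ map $X_0(N)\to E$ modulo $p$
gives \eqref{oggineq}.

Let $p$ be the least prime not dividing $N$. If $p\leq7$, then \eqref{oggineq}
gives $\psi(N)<768$. If $p=11$, then $\psi(N)$ is a multiple of $\psi(210)=576$
below $1037$, so it equals $576$. If $p\geq13$, then by Bertrand's postulate
$210\ell\mid N$ for a prime $\ell>\max(7,p/2)$. This gives $\psi(N)>288p$,
contrary to \eqref{oggineq}.
\end{proof}

\section{The curve $X_0^+(N)$, with genus at least $5$}

By Cremona's tables \cite[Tables 1, 3 and 5]{Cre}, the strong Weil curves of
positive rank with $M<768$ and $m\mid6$ are the following.
\begin{center}
\begin{tabular}{|c|l|}
\hline $m$&$E_0$\\
\hline $2$&$37a,\ 43a,\ 53a,\ 61a,\ 65a,\ 79a,\ 83a,\ 89a,\ 101a,\ 131a$\\
\hline $6$&$92b,\ 124a,\ 163a,\ 185c,\ 196a,\ 236a,\ 243a,\ 269a$\\
\hline
\end{tabular}
\end{center}
In each case $w_Mf=f$. When $M$ is prime, no curve in the isogeny class has a
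rational point of order $2$.

\begin{prop}\label{admissible}
Let $g_{X_0^+(N)}\geq2$. There is an admissible pair $(N,E)$ if and only if
$N\in\{92,124,163,185,196,236,243,269\}$.
\end{prop}

\begin{proof}
For a curve in the table, $\pi\circ w_M-\pi$ is constant because $w_Mf=f$. It
vanishes at the fixed point $i/\sqrt M$ of $w_M$. So $\pi$ induces a map
$X_0^+(M)\to E_0$ of degree $m/2$. Thus the levels in the second row are
admissible, and those in the first row have $g_{X_0^+(M)}=1$.

Conversely, let $(N,E)$ be admissible, and let $\varphi:X_0(N)\to E$ be the
induced map of degree $6$. By Lemmas \ref{ogg} and \ref{degree}, $E_0$ is in the
table. So $m\nmid3$, and Lemma \ref{degree} gives $N=k^2M$. It remains to exclude
$k>1$.

Suppose $M$ is prime; here we argue as in \cite[Lemma 7]{BD22}. Since
$N<768<M^2$, there is an Atkin--Lehner involution $w_M$ on $X_0(N)$. It fixes
each $\pi_d^*\omega$. So $\varphi\circ w_M=\varphi+P$ with $P\in E(\Q)$, and
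$2P=O$ because $w_M^2=1$. Hence $P=O$. Then $\varphi$ is invariant under the
group $\langle w_M,w_N\rangle$ of order $4$, which is impossible in degree $6$.

Suppose $M$ is composite. Then $N<768$ leaves $N=260,368,496,585,740$, with
$\psi(N)=504,576,768,1008,1368$. The last three values contradict
$\psi(N)<768$. For the first two, \eqref{oggineq} with $p=3$ reads
$\psi(N)<36\,|E(\F_9)|\leq576$, which excludes $368$. It also excludes $260$,
because $65a$, given by $y^2+xy=x^3-x$, has $a_3=-2$ and so $|E(\F_9)|=12$.
\end{proof}

\begin{cor}\label{large}
Theorem \ref{main} holds when $g_{X_0^+(N)}\geq5$.
\end{cor}

\begin{proof}
By Lemma \ref{criterion}(iii), there are infinitely many cubic points exactly
when $X_0^+(N)$ is $\Q$-trigonal or some $(N,E)$ is admissible. In genus at least
$5$ a trigonal pencil is unique, by the Castelnuovo--Severi inequality. It is
therefore Galois invariant, and its member through $\infty$ is a rational
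divisor. So the $\Q$-trigonal levels are those of Theorem \ref{known}(iv).
Proposition \ref{admissible} gives the others.
\end{proof}

\section{The curve $X_0^+(N)$, with genus $2$, $3$ or $4$}

Throughout this section $C=X_0^+(N)$, and $X_0^*(N)$ is the quotient of $X_0(N)$
by all its Atkin--Lehner involutions.

\subsection{The levels $N$ of genus $2$}

\begin{prop}\label{two}
If $g_C=2$, then $C$ is $\Q$-trigonal, so $\Gamma_3'(C,\Q)$ is infinite.
\end{prop}

\begin{proof}
Every divisor of degree $3$ has $h^0=2$. By \eqref{pencil} it is enough to find
one cubic point (compare \cite[Theorem 3.6]{Sch}). Three rational points are also
enough \cite[Lemma 2.1]{JKS04}: if one of them, $P$, is not a Weierstrass point,
then $|3P|$ has no base point, and otherwise $|P_1+P_2+P_3|$ has none.

We use Heegner points \cite{Gro84}. Let $\Delta<0$ be a fundamental discriminant
of class number $h\in\{1,3\}$ that is a square modulo $4N$. The ring of integers
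of $\Q(\sqrt\Delta)$ then has an ideal $\mathfrak n$ with quotient $\Z/N\Z$. The
$h$ points $\mathbb{C}/\mathfrak a\to\mathbb{C}/\mathfrak a\mathfrak n^{-1}$ of
$X_0(N)$ form one Galois orbit over $\Q(\sqrt\Delta)$. Both $w_N$ and complex
conjugation carry this orbit to the one attached to $\overline{\mathfrak n}$. Its
image in $C$ is therefore a closed point. The degree of that point divides $h$
and is at least $h/2$, so it equals $h$.

Four discriminants with $h=3$ cover all levels but three:
\begin{center}
\begin{tabular}{c|l}
$\Delta$&levels $N$ for which we use that $\Delta$ is a square modulo $4N$\\
\hline
$-23$&$46,52,62,69,72,73,87,167$\\
$-31$&$67,80,98,103,107,125,191$\\
$-107$&$57,111,121,143$\\
$-139$&$77,91$
\end{tabular}
\end{center}
For $N=42,68,74$ the curve $C$ has $4,3,2$ rational cusps respectively. For
$N=74$, the discriminant $\Delta=-4$ gives a third rational point.
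\end{proof}

\subsection{The levels $N$ of genus $3$}

\begin{prop}\label{three}
If $g_C=3$, then $\Gamma_3'(C,\Q)$ is finite exactly for $N=60,66,104$.
\end{prop}

\begin{proof}
A non-hyperelliptic $C$ is a plane quartic, and projection from $\infty$ has
degree $3$. A hyperelliptic $C$ has no degree $3$ map to $\PP^1$, by the
Castelnuovo--Severi inequality.

For $N=60,66,104$, the invariant differentials
$\pi_d^*\omega+\varepsilon\pi_{n/d}^*\omega$ with $d<n/d$ show that $J$ is
isogenous respectively to
$$15a\times20a\times30a,\qquad 11a\times11a\times33a,\qquad 26a\times26b\times52a.$$
All these factors have rank $0$, so Lemma \ref{criterion}(i) gives finiteness.

For $N=85$, the curve $C$ covers $X_0^*(85)$, which has the equation
\cite{Ha95,BGX}
$$y^2=(x^2-2x+5)(x^4-2x^3+3x^2-6x+5).$$
There are ten rational points above $x=0,1,\frac32,2,\infty$. The curve has good
reduction at $3$, and a genus $2$ curve over $\F_3$ has at most eight points.
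Reduction modulo $3$ is injective on the rational torsion of its Jacobian, so
that Jacobian has positive rank. Hence $J(\Q)$ is infinite.

Let $B$ be the identity component of the Zariski closure of $J(\Q)$. No elliptic
curve of positive rank has conductor dividing $85$, so $\dim B\geq2$. By
Riemann--Roch, each rational class in $A=[3\infty]+B$ contains an effective
rational divisor. Either this divisor is a cubic point, or the class lies in
$P+W_2$ for one of the finitely many $P\in C(\Q)$. The surface $P+W_2$ is
irreducible and its differences generate $J$, so it does not contain $A$. Since
$A(\Q)$ is dense in $A$, there are infinitely many cubic points.
\end{proof}

\subsection{The levels $N$ of genus $4$}

A non-hyperelliptic curve of genus $4$ lies on a unique quadric in $\PP^3$, and
its degree $3$ pencils are cut out by the rulings. So $C$ is $\Q$-trigonal
exactly when the lines through a smooth rational point of the quadric are
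rational. Appendix \ref{quadrics} shows that this happens for
\begin{equation}\label{trig}
N=84,88,93,115,116,129,135,137,147,155,159,215 .
\end{equation}
Orli\'c found the same list by other methods \cite[Theorems 1.1 and 1.2]{Orl}.
The two hyperelliptic curves are not trigonal.

\begin{prop}\label{four}
If $g_C=4$, then $\Gamma_3'(C,\Q)$ is infinite exactly for $N=92$ and the levels
in \eqref{trig}.
\end{prop}

\begin{proof}
These levels have infinitely many cubic points; for $N=92$ use Proposition
\ref{admissible}. The remaining levels are
$$70,\ 82,\ 90,\ 94,\ 108,\ 117,\ 161,\ 173,\ 199,\ 251,\ 311.$$
Suppose one of them has infinitely many cubic points, and take $A$, $B$, $D_a$
and $\omega_a$ as in Lemma \ref{criterion} and its proof. Then $B$ is an elliptic
curve of positive rank whose conductor divides $N$. By \cite{Cre}, up to isogeny
$(N,B)$ is $(82,82a)$ or $(117,117a)$. Let $\rho:C\to Y=X_0^*(N)$ be the quotient
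by the remaining Atkin--Lehner involution $\sigma$.

\emph{The level $82$.} Here $g_Y=1$ and $\sigma=w_{41}$ acts as $+1$ on $B$. So
$B^\perp$ is the space of anti-invariant differentials, and
$\mathrm{div}(\omega_a)$ is stable under $\sigma$. If $D_a$ is a cubic point
containing no fixed point of $\sigma$, then $\sigma D_a$ is a different cubic
point, so $\mathrm{div}(\omega_a)=D_a+\sigma D_a$. Hence $a+\sigma a$ is constant
on $A$. This is impossible, since $1+\sigma$ acts as $2$ on $B$.

\emph{The level $117$.} Here $g_Y=2$ and $\sigma=w_{13}$ acts as $-1$ on $B$. So
$\rho_*B=0$, and the divisors $\rho_*D_a$ all lie in one pencil of degree $3$ on
$Y$. The image of a cubic point under a double cover is a cubic point. So, as in
\eqref{pencil}, the pencil is given by a function $t\in\Q(Y)$ of degree $3$.

The anti-invariant differentials on $C$ form a space of dimension $2$, so one of
them, $\eta\neq0$, is defined over $\Q$ and restricts to zero on $B$. Put
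$y=\eta/dt\in\Q(C)$. Then $\sigma y=-y$ and $y^2\in\Q(Y)$. Let $T$ and $U$ be the
trace and norm of $y^2$ from $\Q(Y)$ to $\Q(t)$.

For a general $D_a=P_1+P_2+P_3$, write $y_i=y(P_i)$. The points $\rho(P_i)$ form
a fibre of $t$, so the restriction of $\eta$ to $A$ is $(y_1+y_2+y_3)\,dt$. Hence
$y_1+y_2+y_3=0$, and on this fibre
$$y_1^2-\tfrac12T=\tfrac12(y_1^2-y_2^2-y_3^2)=y_2y_3 .$$
The function $z=y(y^2-\frac12T)$ therefore satisfies $z^2=U\neq0$ and
$\sigma z=-z$. So $\Q(C)=\Q(Y)(\sqrt U)$, and $C$ has a degree $3$ map to the
curve $Z:z^2=U(t)$.

Above each point of $\PP^1$ where $U$ has odd order, $Y$ has a point of odd
ramification index, and that point is a branch point of $\rho$. By
Riemann--Hurwitz, $\rho$ has only two branch points, so $Z$ has genus $0$. As $Z$
has a rational point, $C$ is $\Q$-trigonal. But $117$ is not in \eqref{trig}.
\end{proof}

Corollary \ref{large} and Propositions \ref{two}, \ref{three} and \ref{four}
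together prove Theorem \ref{main}.

\appendix
\section{The quadrics for non-hyperelliptic $X_0^+(N)$ of genus $4$}\label{quadrics}

The equations are those computed in \cite[Appendix A]{BD22}. Each has the form
$x\,\ell(z,w)+Q(y,z,w)$ with $\ell$ linear. So $(1:0:0:0)$ is a smooth point, and
the lines through it are given by $\ell=Q=0$. They are rational exactly when the
binary form $Q|_{\ell=0}$ has square discriminant, zero included.

\begin{center}
\small
\begin{tabular}{c|l|l|r}
$N$&quadric&$Q|_{\ell=0}$&disc.\\
\hline
84&$x(z-w)-y^2+2yz+yw-3z^2+w^2$&$-y^2+3yw-2w^2$&$1$\\
88&$xw-yz+yw+z^2-zw-5w^2$&$z^2-yz$&$1$\\
93&$xw-yz+yw+z^2-2zw-3w^2$&$z^2-yz$&$1$\\
115&$xw-yz+yw+z^2-4w^2$&$z^2-yz$&$1$\\
116&$xw-yz+z^2-3w^2$&$z^2-yz$&$1$\\
129, 137&$xw-yz+z^2-zw-w^2$&$z^2-yz$&$1$\\
135&$x(z-2w)-y^2+2yz+3yw-2z^2-zw$&$-y^2+7yw-10w^2$&$9$\\
147&$x(z-w)-y^2+yz-2z^2+zw+w^2$&$-y^2+yw$&$1$\\
155&$xw-yz+yw-2w^2$&$-yz$&$1$\\
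159&$xw-yw-z^2+2zw-2w^2$&$-z^2$&$0$\\
215&$xw-yz+yw+zw-2w^2$&$-yz$&$1$\\
\hline
70&$xz-y^2+8yw-z^2-10zw-9w^2$&$-y^2+8yw-9w^2$&$28$\\
82&$x(z-3w)-y^2+2yz-4z^2+10zw-4w^2$&$-y^2+6yw-10w^2$&$-4$\\
90&$x(z-w)-y^2+2yz+yw-3z^2$&$-y^2+3yw-3w^2$&$-3$\\
108&$xz-y^2+4yw-6zw-w^2$&$-y^2+4yw-w^2$&$12$\\
117&$xz-y^2+yz+yw-3z^2+2zw-4w^2$&$-y^2+yw-4w^2$&$-15$\\
161&$x(z-w)-y^2+3yw-z^2+zw-3w^2$&$-y^2+3yw-3w^2$&$-3$\\
173&$x(z+2w)-y^2+yz+3yw-6zw-3w^2$&$-y^2+yw+9w^2$&$37$\\
199&$x(z+2w)-y^2-2yz+3yw-4w^2$&$-y^2+7yw-4w^2$&$33$\\
251&$x(z-2w)-y^2+yw+w^2$&$-y^2+yw+w^2$&$5$\\
311&$x(z-w)-y^2+yz+2yw-z^2-2zw$&$-y^2+3yw-3w^2$&$-3$
\end{tabular}
\end{center}

\end{document}
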